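\documentclass[preprint,aps,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Tachyonic Scalar Bosons and the Exclusion of
$SU(N_{TC})\otimes SU(3)_L\otimes U(1)_X$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $SU(N_{TC})\otimes SU(3)_L\otimes U(1)_X$ models in which the
strong Abelian interaction condenses the exotic quark $T$ have no acceptable
vacuum, in the ladder approximation on which they are based. Earlier
comparisons with a 125 GeV scalar boson and the $Z'$ limit restricted the
technicolor (TC) group and left allowed regions. The present exclusion holds for
every TC group, technifermion representation and symmetry breaking scale, and
needs no ansatz for the self-energy. From an exact property of the effective
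potential for composite operators we prove that every stable solution of the
$U(1)_X$ gap equations with a $T$ condensate breaks electric charge. With gluon
exchange and neutral boson mixing included, the vacuum assumed in these models
contains a composite leptoquark with $M^2\le-7F_\Pi^2$, where $F_\Pi$ is the decay
constant of the $T$ condensate. We also determine the ground state of the Abelian
potential in the angle approximation, and extend the obstruction to other
embeddings of the electric charge.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) describes the 125 GeV boson found at the LHC \cite{higgs}
as an elementary field, and does not explain the scale of its potential. This
keeps alive the interest in extensions where every gauge symmetry is broken by
fermion condensates.

The 3-3-1 models of Refs.~\cite{ppf,pt} seem well suited to this purpose, because
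their $U(1)_X$ coupling is large at a few TeV. Das and Jain \cite{dj} proposed
that it condenses the quark $T$ of charge $5/3$ and so breaks
$SU(3)_L\otimes U(1)_X$ to the electroweak group. Doff compared the vacuum
energies of different versions \cite{d07}, and added a technicolor (TC) group to
break the remaining symmetry \cite{d10}.

Doff and Natale \cite{dn} computed the effective action of the neutral composite
scalars of these models. They required a mass near 125 GeV together with
$M_{Z'}>2.49$ TeV. They found that $SU(2)_{TC}$ is marginal with six
technifermions and excluded with seven, while regions remain open for $SU(3)_{TC}$
and $SU(4)_{TC}$. The sequential $Z'$ limit that they used has since risen above
5 TeV \cite{cms}, but a limit of this type only moves a boundary in the parameter
space. Later studies of the models keep the same vacuum \cite{d16}.

In these works the condensate is selected by comparing the products $X_LX_R$ of
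the Dirac fermions, of which the largest is $10/9$, for $T$. However, any two Weyl
fields of the same chirality can form a Lorentz scalar. The corresponding product
is $5/3$ for the pair $T_Re_R$, and $20/9$ for $T_R$ paired with an exotic quark
of charge $-4/3$. These numbers alone do not exclude the models. The most
attractive channel rule is a hypothesis, the $T$ vacuum could be a long-lived
local minimum, and gluon exchange favors it. We prove here that it is a saddle
point, and we bound the negative squared mass of its lightest scalar. All regions
allowed in Ref.~\cite{dn} are thereby removed.

We work in the approximation of Refs.~\cite{dj,d07,dn}: ladder exchange with
scalar self-energies and no wave function renormalization. The most attractive
channel rule is due to Raby, Dimopoulos and Susskind \cite{rds}, and its ladder
dynamics was studied in Ref.~\cite{gms}. The idea of testing a condensate by
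flavor rotations comes from the theory of vacuum alignment \cite{align}; see
Ref.~\cite{lt} for a recent use of it to identify unstable vacua. There the
rotations are approximate symmetries and the gauge coupling is a perturbation.
Here the strong interaction itself distinguishes the flavors, and we treat it
without such an expansion. To our knowledge the results (A)--(E) below are new.

The paper is arranged as follows. Section II lists the fermions. Section III
gives the gap equation and bounds the effects of boson mixing and QCD. In
Section IV we study the stable solutions and the ground state of the effective
potential. Section V contains the bound on the lightest scalar mass, and
Section VI the conclusions.

\section{$SU(N)_{TC}\otimes SU(3)_L\otimes U(1)_X$ models}

We write every fermion as a left-handed Weyl field, with $f^c$ the conjugate of
the right-handed singlet $f_R$. The $SU(3)_L\otimes U(1)_X$ multiplets of
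Ref.~\cite{dn} are
\begin{align}
&Q_3=(t,b,T)_L\sim({\bf 3},2/3), &&Q_{\alpha}=(D,u,d)_{\alpha L}\sim({\bf 3}^*,-1/3),
\nonumber\\
&\Psi_1=(U_1,D_1,U')_L\sim({\bf 3},1/2), &&\Psi_2=(D',U_2,D_2)_L\sim({\bf 3}^*,-1/2),
\end{align}
with $\alpha=1,2$, and three lepton triplets $(\nu,e,E)_L\sim({\bf 3},0)$. The
technifermions $\Psi_{1,2}$ belong to a TC representation of dimension $d_{TC}$.
The electric charges of $T,D,E,U',D'$ are $5/3,-4/3,1,3/2,-3/2$, and those of
$U_i,D_i$ are $\pm1/2$. Each charged fermion has a right-handed singlet whose $X$
equals its electric charge.

Table \ref{tab} orders the fields by $|X|$. A field with $X=-a$ and one with
$X=b$, where $a,b>0$, attract each other with strength $ab$. In the vacuum of
Ref.~\cite{dn} the condensate $\langle T^cT_L\rangle$ forms, TC breaks the
electroweak symmetry, and the leptons $e_R$ remain massless. The minimal model
\cite{ppf} studied in Ref.~\cite{dj} has the same quarks, but no lepton singlets
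and no technifermions.

\begin{table}[ht]
\begin{tabular}{ccc|ccc}
\hline\hline
field & $a=-X$ & number & field & $b=X$ & number\\ \hline
$T^c$ & $5/3$ & 3 & $D'^c$ & $3/2$ & $d_{TC}$\\
$U'^c$ & $3/2$ & $d_{TC}$ & $D^c$ & $4/3$ & 6\\
$E^c$ & $1$ & 3 & $e^c$ & $1$ & 3\\
$u^c$ & $2/3$ & 9 & $Q_3$ & $2/3$ & 9\\
$\Psi_2,\ U_i^c$ & $1/2$ & $5d_{TC}$ & $\Psi_1,\ D_i^c$ & $1/2$ & $5d_{TC}$\\
$Q_\alpha$ & $1/3$ & 18 & $d^c$ & $1/3$ & 9\\
\hline\hline
\end{tabular}
\caption{Left-handed fields with $X\neq0$. The numbers include color, technicolor
and family.}
\label{tab}
\end{table}

\section{The neutral boson mixing and self-energies}

Momenta are Euclidean, $\int_k=\int d^4k/(2\pi)^4$ and
$\langle f,g\rangle=\int_kf^*g$. To a Landau gauge propagator $\cD(q^2)$, with the
couplings and an ultraviolet regulator absorbed in it, we associate the operator
\be
(K[\cD]f)(p)=3\int_k\cD\big((p-k)^2\big)f(k).
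\ee
We write $K=K[\cD_{XX}]$ for $U(1)_X$ exchange. If only this interaction is kept,
the $T$ self-energy obeys
\be
\Sigma=\frac{10}{9}K\cF,\qquad \cF=W\Sigma,\qquad W=\frac1{k^2+\Sigma^2}.
\label{gap}
\ee
Unless stated otherwise, we assume only that $K$ is a positive operator. This
covers any sum of massive propagators with positive residues, including the $Z'$
plus $Z$ kernel of Ref.~\cite{dn}. It also covers an attractive contact term
proportional to the product of the $X$ charges. We never have to solve
Eq.~(\ref{gap}), so the choice between the fast and the slowly falling
self-energy plays no role.

We now include the other gauge bosons. Let ${\cal X}$, ${\cal W}$ and ${\cal V}$
be the neutral fields that couple with unit strength to $X$, $Y-X$ and $T_3$. The
condensates of $T$, $U'$ and $D'$ give a mass to ${\cal X}-{\cal W}$. The two
electroweak condensates, taken equal as in Ref.~\cite{dn}, contribute in
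proportion to
\[
\Big({\cal X}-\frac{{\cal W}+{\cal V}}2\Big)^2+\Big(\frac{{\cal W}-{\cal V}}2\Big)^2
=\frac12({\cal X}-{\cal W})^2+\frac12({\cal X}-{\cal V})^2 .
\]
The inverse propagator is therefore the quadratic form
\be
q^2\Big(\frac{{\cal X}^2}{g_X^2}+\frac{3{\cal W}^2}{g^2}+\frac{{\cal V}^2}{g^2}\Big)
+\mu_1^2({\cal X}-{\cal W})^2+\mu_2^2({\cal X}-{\cal V})^2 .
\ee
Eliminating ${\cal V}$ replaces $q^2/g_X^2$ by a larger quantity $u$. With
$w=3q^2/g^2$, inversion of the remaining $2\times2$ matrix gives
\be
0<\cD_{XW}=\frac1{u+w+uw/\mu_1^2}\le\frac{g^2}{3q^2},
\label{mix}
\ee
for any $g_X$ and any boson masses.

Among the electroweak bosons, $T^c$ and $e^c$ couple only to ${\cal X}$, while
$T_L$ has $Y-X=1$. The kernels in the channels $T^cT_L$ and $T^ce^c$ are then
\be
K_1=\frac{10}9K+R,\qquad K_2=\frac53K,\qquad
R=K\Big[\frac53\cD_{XW}+\frac43\cD_g\Big],
\ee
where $0\le\cD_g\le4\pi\alpha_s(q^2)/q^2$ describes the gluon. Thus
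\be
\Sigma=K_1\cF,\qquad K_2=r\,(K_1-R),\qquad r=\frac32 .
\label{rel}
\ee

The operator $R$ can be bounded without knowing $\Sigma$. In position space
$K[4\pi\alpha/q^2]$ is multiplication by $3\alpha/(\pi y^2)$. Hardy's inequality
in four dimensions, $\int d^4y\,|\psi|^2/y^2\le\int d^4y\,|\partial\psi|^2$, gives
\be
\langle f,K[4\pi\alpha/q^2]f\rangle\le\frac{3\alpha}{\pi}\int_kk^2|f|^2 .
\label{hardy}
\ee
Applied to $|f|$, this also bounds any propagator between $0$ and
$4\pi\alpha/q^2$. We use it for $\cD_{XW}$ and for gluons with $q>M_Z$. For the
softer gluons we use $\|K[\cD]\|\le3\int_q|\cD|$. Let
$m^2=\inf_k(k^2+\Sigma^2)$, let $\bar\alpha_2$ bound $g^2/4\pi$, and let
$\bar\alpha_s$ bound $\alpha_s$ above $M_Z$. Then
\be
\langle f,Rf\rangle\le\rho\int_k\frac{|f|^2}{W},\qquad
\rho=\frac1\pi\Big(4\bar\alpha_s+\frac53\bar\alpha_2\Big)
+\frac1{\pi m^2}\int_0^{M_Z^2}\!dq^2\,\alpha_s(q^2).
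\label{rho}
\ee
We take $\bar\alpha_s=0.119$, $\bar\alpha_2=0.036$ and an infrared coupling
$\alpha_s\le\pi$. The scale $m$ is the quantity called $\mu_X$ in the gap equation
of Ref.~\cite{dn}, where $\mu_X>1.1$ TeV. For $m\ge1$ TeV,
\be
\rho\le0.171+M_Z^2/m^2<0.18 .
\label{num}
\ee
The instability will require only $\rho<1/3$, which holds down to $m=230$ GeV.

\section{The effective action for composite scalar bosons}

In this section we keep only $U(1)_X$ exchange, and allow a condensate in every
attractive channel. The self-energy is a complex matrix $\Delta_{ij}(k^2)$. Its
rows are the fields with $X=-a_i<0$ and its columns those with $X=b_j>0$. The
effective potential is
\be
\Omega[\Delta]=2\sum_{ij}\frac{\langle\Delta_{ij},K^{-1}\Delta_{ij}\rangle}{a_ib_j}
-2\int_k\ln\det\Big(1+\frac{\Delta^\dagger\Delta}{k^2}\Big).
\label{pot}
\ee
Its stationary points solve the gap equations
\be
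\Delta_{ij}=a_ib_j\,K\big[\Delta(k^2+\Delta^\dagger\Delta)^{-1}\big]_{ij}.
\ee
We consider solutions for which both terms in Eq.~(\ref{pot}) are finite.

Equation (\ref{pot}) is the auxiliary field form of the potential of Cornwall,
Jackiw and Tomboulis (CJT) \cite{cjt}. The two have the same stationary points,
but the CJT form is unbounded below and has spurious negative modes \cite{hmc}.
The second variation of Eq.~(\ref{pot}) is the inverse propagator of the composite
scalars at zero momentum. We call a solution \emph{stable} if it is non-negative,
that is, if the ladder Bethe--Salpeter kernel has no eigenvalue above one.

The kernel $K$ is held at its value in the solution under test. This is
legitimate for the unstable modes that we shall find in the models of Section II.
They have fractional electric charge, while all gauge bosons have integer charge.
Hence they are not gauge directions, and at second order they do not mix with
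variations of the boson propagators.

\subsection{An ordering of the fermions}

For a column $j$ and a row $i$ define
\be
n_j=\Big[\frac{\Delta^\dagger\Delta}{k^2+\Delta^\dagger\Delta}\Big]_{jj},\qquad
n_i=\Big[\frac{\Delta\Delta^\dagger}{k^2+\Delta\Delta^\dagger}\Big]_{ii},\qquad
N=\int_kn .
\ee
We have $0\le n<1$ for $k\neq0$, and $N=0$ exactly when the field takes part in no
condensate. If the solution conserves some charges, $\Delta$ splits into blocks
labelled by them. The two matrices above have the same trace on each block, so
\be
\sum_{\text{rows of a block}}N_i=\sum_{\text{columns of that block}}N_j .
\label{sum}
\ee

Let $A={\rm diag}(a_i)$ and $B={\rm diag}(b_j)$. Take two columns $j,l$ with
different conserved charges and $b_l>b_j$. With $O$ a rotation by $\varphi$ in the
$(j,l)$ plane, consider
\be
\Delta_\varphi=\Delta\,B^{-1/2}O\,B^{1/2}.
\ee
This multiplies $A^{-1/2}\Delta B^{-1/2}$ by a constant orthogonal matrix, so the
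first term of Eq.~(\ref{pot}) does not change, whatever $K$ may be. In the second
term $\Delta_\varphi\Delta_\varphi^\dagger=\Delta(1+Z)\Delta^\dagger$, where $Z$ is
supported on the $(j,l)$ plane:
\be
Z=(b_l-b_j)\begin{pmatrix}
\sin^2\varphi/b_j&\sin\varphi\cos\varphi/\sqrt{b_jb_l}\\
\sin\varphi\cos\varphi/\sqrt{b_jb_l}&-\sin^2\varphi/b_l\end{pmatrix}.
\ee
The determinant is multiplied by
$\det[1+Z\Delta^\dagger(k^2+\Delta\Delta^\dagger)^{-1}\Delta]$. Since $j$ and $l$
have different conserved charges, this is the $2\times2$ determinant
$\det[1+Z\,{\rm diag}(n_j,n_l)]$. We obtain the exact expression
\be
\Omega[\Delta_\varphi]-\Omega[\Delta]=-2\int_k\ln\Big\{1+(b_l-b_j)\sin^2\varphi
\Big[\frac{n_j(1-n_l)}{b_j}-\frac{n_l(1-n_j)}{b_l}\Big]\Big\}.
\label{exact}
\ee

Put $I_j=\int_kn_j(1-n_l)$ and $I_l=\int_kn_l(1-n_j)$. The term of order
$\varphi^2$ in Eq.~(\ref{exact}) is non-negative only if $I_l\ge(b_l/b_j)I_j$. For
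a stable solution, therefore,
\be
N_l-N_j=I_l-I_j\ge\frac{b_l-b_j}{b_j}\,I_j ,
\ee
and $I_j>0$ whenever $N_j>0$. Transposition gives the same result for two rows.
We have proved the following.

\medskip\noindent
{\bf (A)} \emph{In a stable solution, let two fields have $X$ charges of the same
sign with $|X_l|>|X_j|$, and let them differ in a charge that the solution
conserves. Then $N_l\ge N_j$, and the inequality is strict if $N_j>0$.}

\subsection{The $T$ condensate}

Suppose that a stable solution conserves electric charge. The fields of charge
$\pm5/3$ form one block, with three rows $T^c$ and three columns $T_L$. Those of
charge $\pm4/3$ form another, with six rows $D_L$ and six columns $D^c$. By
Eq.~(\ref{sum}), the average of $N$ over $T^c$ equals its average over $T_L$; call
it $\nu_T$. Define $\nu_D$ in the same way.

Among the columns, $D^c$ has $b=4/3$ and $T_L$ has $b=2/3$. So (A) gives
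$\nu_D\ge\nu_T$, strictly if $\nu_T>0$. Among the rows, $T^c$ has $a=5/3$ and
$D_L$ has $a=1/3$. So $\nu_T\ge\nu_D$, strictly if $\nu_D>0$. Both conditions can
hold only if $\nu_T=\nu_D=0$.

\medskip\noindent
{\bf (B)} \emph{For every positive kernel $K$, a stable solution that conserves
electric charge gives no mass to $T$ or to $D$.}
\medskip

The argument involves only the exotic quarks, which are TC singlets. It is
unchanged by technigluon exchange and by the number and representation of the
technifermions. It applies equally to the minimal model, including the solutions
of Ref.~\cite{dj} in which both $T$ and $D$ are massive. Moreover, $T^c$ has the
largest $a$ in Table \ref{tab}. Once its $N$ vanishes, (A) forces $N=0$ for every
other row. Thus $U(1)_X$ acting alone either produces no condensate or makes the
photon massive.

\subsection{Other embeddings of the electric charge}

Let $Q=T_3+\beta T_8+X$ and $s=-\beta/(2\sqrt3)$, so that Section II has $s=1/2$.
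Keep the same three families of quarks and leptons, with a singlet for each
charged fermion. The multiplets have
\be
X(Q_3)=\tfrac16+s,\qquad X(Q_\alpha)=\tfrac16-s,\qquad X(\ell)=s-\tfrac12 ,
\ee
and $T,D,E$ have electric charges $\frac16+3s$, $\frac16-3s$, $3s-\frac12$.
Consider a stable solution invariant under the SM gauge group, with
$1/6<|s|<5/6$. The $SU(2)_L$ doublets have no partners, so $SU(3)_L$ can be broken
only through $T_L$, $D_L$ or $E_L$.

For $s=1/2$, (B) disposes of $T$ and $D$, and $E_L$ has $X=0$. For $s\neq1/2$ no
field has the quantum numbers needed to pair with $u^c$ or $e^c$. These have $N=0$
and $X=-2/3$ and $1$, so by (A) every field with $-2/3<X<1$ has $N=0$. This covers
$T_L$ and $D_L$, and also $E_L$ when $s>1/6$. When $s<-1/6$, the field $D^c$ is
unpaired because $D_L$ is. Its charge satisfies $3s-\frac16<s-\frac12<0$, so (A)
again gives $N=0$ for $E_L$.

\medskip\noindent
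{\bf (C)} \emph{For $1/\sqrt3<|\beta|<5/\sqrt3$, no stable solution of
Eq.~(\ref{pot}) breaks $SU(3)_L\otimes U(1)_X$ while preserving the SM gauge
group.}

\subsection{The ground state}

The lowest value of $\Omega$ can be found in the angle approximation \cite{hm},
which is also used in Refs.~\cite{d16,dn12}. Here $x=p^2\le\Lambda^2$ and
$(Kf)(x)=\int_k\kappa(\max(x,k^2))f(k^2)$, with $\kappa>0$ and $\kappa'<0$. Writing
\[
\kappa(\max(x,y))=\kappa(\Lambda^2)+\int_0^{\Lambda^2}dz\,|\kappa'(z)|\,
\theta(z-x)\theta(z-y),
\]
one finds
\be
\langle\delta,K^{-1}\delta\rangle=\frac{|\delta(\Lambda^2)|^2}{\kappa(\Lambda^2)}
+\int_0^{\Lambda^2}dx\,\frac{|\delta'(x)|^2}{|\kappa'(x)|}.
\label{dir}
\ee

Order the $a$'s and the $b$'s decreasingly and put $c_\nu=a_\nu b_\nu$. Let
$\sigma_\nu(x)$ and $\tau_\nu(x)$ be the decreasing singular values of $\Delta$ and
of $\tilde\Delta=A^{-1/2}\Delta B^{-1/2}$. We use two matrix inequalities
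\cite{matrix}.

Mirsky's inequality states that the squared differences of the ordered singular
values of two matrices $M,M'$ sum to at most $\sum_{ij}|M_{ij}-M'_{ij}|^2$. It
implies $\sum_\nu\tau_\nu'^2\le\sum_{ij}|\tilde\Delta'_{ij}|^2$. By
Eq.~(\ref{dir}), the first term of $\Omega$ is at least
$2\sum_\nu\langle\tau_\nu,K^{-1}\tau_\nu\rangle$.

Horn's inequality states that the product of the $p$ largest singular values is
submultiplicative. It gives
$\prod_{\nu\le p}\sigma_\nu\le\prod_{\nu\le p}\sqrt{c_\nu}\,\tau_\nu$ for every
$p$. Because $\ln(1+e^{2t}/k^2)$ is convex and increasing in $t$, it follows that
\[
\sum_\nu\ln(1+\sigma_\nu^2/k^2)\le\sum_\nu\ln(1+c_\nu\tau_\nu^2/k^2).
\]
Both bounds are equalities for $\Delta={\rm diag}(\sqrt{c_\nu}\,\tau_\nu)$, and the
diagonal entries can be minimized independently.

\medskip\noindent
{\bf (D)} \emph{For any Abelian charges, in the angle approximation,}
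\be
\inf\Omega=\sum_\nu{\cal E}(a_\nu b_\nu),\qquad
{\cal E}(c)=2\inf_\tau\Big[\langle\tau,K^{-1}\tau\rangle
-\int_k\ln\Big(1+\frac{c\,\tau^2}{k^2}\Big)\Big].
\ee
\emph{The energy is minimized by pairing the fermions in decreasing order of
$|X|$.}
\medskip

Since $\ln(1+z)\le z$, with equality to first order, ${\cal E}(c)$ is negative
exactly when $c$ exceeds a critical value $c_*\propto1/g_X^2$. In Table \ref{tab}
the first pair is $T^cD'^c$, with $c=5/2$. The first $d_{TC}+9$ pairs contain only
$SU(3)_L$ singlets, and the first triplet enters through $u^cQ_3$, with $c=4/9$.
At fixed shape of the kernel, color and electric charge are therefore broken when
$g_X^2$ reaches $4/9$ of the value needed for a $T$ condensate. In this pairing
$SU(3)_L$ is broken only at $5/2$ times that value.

\section{The lightest scalar boson of the
$SU(N_{TC})\otimes SU(3)_L\otimes U(1)_X$ models}

We return to the vacuum of Ref.~\cite{dn} and restore all the exchanges of
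Section III. Let $\Sigma\neq0$ be any solution of Eq.~(\ref{rel}), and put
\be
n=\Sigma^2W,\qquad N=\int_kn=\langle\cF,K_1\cF\rangle .
\ee
Consider a scalar fluctuation in the channel $T^ce^c$, a color antitriplet of
charge $-2/3$. At zero total momentum the two fermion propagators give
$k^2/[(k^2+\Sigma^2)k^2]=W$, the same weight as in the gap equation.

If $R=0$, Eq.~(\ref{rel}) gives $K_2W\Sigma=\frac32\Sigma$. The $T$ self-energy is
then itself an eigenfunction of the leptoquark Bethe--Salpeter kernel, with
eigenvalue $3/2$. For $R\neq0$, the trial function $W^{1/2}\Sigma$ and
Eq.~(\ref{rho}) show that the spectrum of $W^{1/2}K_2W^{1/2}$ reaches
\be
\lambda\ge\frac{\langle\cF,K_2\cF\rangle}{N}
=r\Big(1-\frac{\langle\cF,R\cF\rangle}{N}\Big)\ge r(1-\rho)>1.2 .
\label{eig}
\ee
This step does not use the positivity of $K$, so it also covers a coupling that
grows rapidly toward the cutoff. It is unchanged if $W$ is replaced by the
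linearized weight $1/(k^2+\mu_X^2)$ of Ref.~\cite{dn}.

The same instability is visible in the CJT potential. Rotating the three colors of
$T_L$ into the three fields $e^c$ leaves its one-loop term fixed. For $R=0$ it
multiplies the negative two-loop term by $1+\frac12\sin^2\varphi$.

To bound the mass we give the fluctuation a Euclidean momentum $P$. As in
Ref.~\cite{dn}, the composite field has a scalar Dirac structure. We take $K_1$ and
$K_2$ positive, as the auxiliary field action requires. Let $k$ be the momentum of
the $T$ line and $\delta(k^2)$ the amplitude. The fermion loop contains
$W\,k\cdot(k+P)/(k+P)^2$. The angular average of $1/(k+P)^2$ in four dimensions is
$1/\max(k^2,P^2)$, so the quadratic action is
\be
\Gamma_P[\delta]=2\langle\delta,K_2^{-1}\delta\rangle-2\int_kWh\,|\delta|^2,\qquad
h=\begin{cases}1-P^2/(2k^2),&k^2>P^2,\\ k^2/(2P^2),&k^2<P^2.\end{cases}
\ee
Note that $0\le h\le1$ and $1-h\le P^2/(2k^2)$ for all $k$.

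Define $\bar h=N^{-1}\int_knh$ and choose $f=h\cF$, $\delta=K_2f$. Let
$J=\langle f,K_2f\rangle$. The Cauchy--Schwarz inequality gives
\[
J^2=\langle f,\delta\rangle^2\le\int_k\frac{f^2}{Wh}\,\int_kWh\,\delta^2
=N\bar h\int_kWh\,\delta^2 ,
\]
and hence
\be
\Gamma_P[\delta]\le2J\Big(1-\frac{J}{N\bar h}\Big).
\ee
The same inequality for the positive operator $K_1$ gives
\[
\langle f,K_1f\rangle\ge\frac{\langle f,K_1\cF\rangle^2}{\langle\cF,K_1\cF\rangle}
=\frac{\langle f,\Sigma\rangle^2}{N}=N\bar h^2 .
\]
From Eq.~(\ref{rho}), $\langle f,Rf\rangle\le\rho\int_knh^2\le\rho N\bar h$.
Therefore $J\ge rN\bar h(\bar h-\rho)$, and $\Gamma_P[\delta]<0$ whenever
$\bar h>1/r+\rho$. With $x=k^2$ and $\bar x=\int dx\,xn/\int dx\,n$ we have
$1-\bar h\le P^2/(2\bar x)$. The action thus has a negative mode for all
\be
0\le P^2<2\Big(1-\frac1r-\rho\Big)\bar x .
\label{range}
\ee

It remains to express $\bar x$ through the decay constant. We use the
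Pagels--Stokar expression \cite{ps} without its derivative term, as in
Ref.~\cite{dn}, and include the color factor:
\be
F_\Pi^2=\frac3{4\pi^2}\int dx\,\frac{x\,\Sigma^2}{(x+\Sigma^2)^2}
=\frac3{4\pi^2}(S_1-S_2),\qquad S_p=\int dx\,n^p .
\ee
For $L=3\bar x$,
\[
\tfrac23LS_1=\int_0^\infty dx\,(L-x)\,n\le\int_0^Ldx\,(L-x)\,n
\le\Big(\frac{L^3S_2}{3}\Big)^{1/2}.
\]
Squaring, and using $S_1^2\ge4S_2(S_1-S_2)$, we get
\be
\bar x\ge\frac49\frac{S_1^2}{S_2}\ge\frac{16}9(S_1-S_2)=\frac{64\pi^2}{27}F_\Pi^2 .
\ee
The squared mass of the lightest state in the channel is $M^2=-P^2$, at the point
where the lowest eigenvalue of $\Gamma_P$ returns to zero. That point lies beyond
the range (\ref{range}). With $r=3/2$ and Eq.~(\ref{num}) we arrive at the
following bound.

\medskip\noindent
{\bf (E)} \emph{For every solution of the $T$ gap equation with $\rho<1/3$, the
leptoquark $T_Re_R$ is a tachyon, with}
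\be
M^2\le-\frac{128\pi^2}{81}(1-3\rho)F_\Pi^2 .
\label{main}
\ee
\emph{For the couplings of Section III and $m\ge1$ TeV, this gives
$M^2\le-7F_\Pi^2$.}
\medskip

There is one such color multiplet for each lepton family. The quantities $N_{TC}$,
$N_f$ and $\mu_{TC}$, which were scanned in Ref.~\cite{dn}, do not appear in
Eq.~(\ref{main}), and neither does $g_X$. A larger $Z'$ mass obtained by raising
$F_\Pi$ only strengthens the bound. The masses computed in Ref.~\cite{dn} are thus
curvatures along the neutral directions of a saddle point. Since there is no
barrier, this vacuum cannot be metastable.

Equation (\ref{eig}) also applies to the variant of Ref.~\cite{dn12}. There the
quarks $D$ do not condense, and the symmetry is broken by a sextet technifermion
$U'$ under the joint action of $U(1)_X$ and $SU(3)_{TC}$. The channel $U'^cU'_L$
has strength $3/4$ and the channel $U'^cD^c$ has strength $2$, so $r=8/3$. With
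the fixed coupling $\alpha_{TC}\le0.16$ used in that gap equation and $C_2=10/3$,
Eqs.~(\ref{mix}) and (\ref{hardy}) give
\[
\rho\le\frac3\pi\Big(\frac{10}3\alpha_{TC}+\frac12\bar\alpha_2\Big)<0.53 ,
\]
for any technigluon mass. Hence $\lambda>1.2$, and that vacuum is unstable as
well.

\section{Conclusions}

We examined the $SU(N_{TC})\otimes SU(3)_L\otimes U(1)_X$ models in scalar
channels that had been left out of their effective action. The $U(1)_X$ gap
equations have no stable solution that gives a mass to $T$ and conserves electric
charge. QCD and neutral boson mixing do not repair this, and the assumed vacuum
has a leptoquark with $M^2\le-7F_\Pi^2$. The earlier constraint, which disfavored
$SU(2)_{TC}$ and allowed larger groups, is replaced by the exclusion of the whole
class. At the level of $U(1)_X$ exchange the obstruction also holds for the
minimal model and for all embeddings with $1/\sqrt3<|\beta|<5/\sqrt3$.

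These results are proved within the ladder approximation. We make no claim about
the exact strongly coupled theory, but the existence of the $T$ condensate and the
125 GeV estimate rest on the same approximation. Models in which elementary
scalars break $SU(3)_L$ are not affected.

The proofs also show what a repair would require. By Eq.~(\ref{eig}), forces not
proportional to the $X$ charges must satisfy
$\langle\cF,R\cF\rangle\ge\frac13\langle\cF,K_1\cF\rangle$. They must supply at
least one third of the binding of the $T$ condensate, whereas the SM gauge bosons
supply less than $18\%$. Otherwise the fermion content must be changed so that the
desired condensate respects the ordering (A). Either choice defines a new model,
whose scalar spectrum would have to be computed anew.

\end{document}
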